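\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The principle of maximum symmetry for random invariant polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wales' principle of maximum symmetry is proved for Kostlan polynomials of large degree that are invariant under a finite group: the isotropy order of a typical critical point is an explicit nondecreasing step function of the absolute value of its energy. The isotropy order of the global minimum is then determined for every finite group action on a closed manifold.

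\noindent\textbf{AMS Classification:} Primary subjects: 60G60, 58E05 \quad Secondary subjects: 60G70, 57S17

\noindent\textbf{Keywords:} isotropy type, random polynomial, critical point, energy landscape.
\end{abstract}

\section{Introduction}

The lowest critical points of an invariant energy function are often strikingly symmetric. Wales formulated this observation as the \emph{principle of maximum symmetry}: configurations with more symmetry are more likely to have a very low or a very high energy (\cite{Wa98}, \cite{Wa03}). His argument is heuristic. Symmetry forces terms of the energy to repeat, and this increases the variance. Recently Schneider \cite{Sc26} observed experimentally that random $S_n$-invariant polynomials show a higher average symmetry at extreme energies, and left the theoretical explanation as an open problem.

The classical theorems of Michel \cite{Mi71} and Palais \cite{Pa79} produce symmetric critical points, but they do not compare their values or their number with those of the other critical points. In the absence of symmetry, critical points and extreme values of Gaussian fields are well understood; see \cite{LLR83}, \cite{Pi96}, \cite{AT07}, \cite{AW09}. Two further effects appear for an invariant field. First, the more symmetric strata have a larger variance but a smaller dimension. Second, the variance is almost as large at points that are only nearly symmetric, and at these points the covariance of the gradient degenerates.

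Our first aim is to prove the principle for the Gaussian invariant polynomial $f_d$ of degree $d$, for any action of a finite group on a closed manifold, as $d\to\infty$. Say that a point has type $(h,m)$ if its isotropy group has order $h$ and its isotropy type manifold has dimension $m$ there. We show that, among the critical points with $f_d\le-\sqrt{s\log d}$, all but a vanishing fraction have a type that maximizes $m-s/h$. Their isotropy order therefore increases with $s$ (Theorem \ref{principle}). The main step is to show that nearly symmetric critical points are polynomially rarer than exactly symmetric ones.

Our second aim is to find the symmetry of the global minimum. With probability tending to one, its type maximizes the product $hm$, and ties are broken in favor of the \emph{smaller} group (Theorem \ref{ground}). This gives a necessary and sufficient condition for the global minimum to be symmetric. For symmetric polynomials on the unit sphere of $\R^N$, $N\ge4$, the minimum is attained at a point with exactly $N-1$ equal coordinates (Theorem \ref{symmetric}).

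These results concern the Kostlan ensemble, with the group fixed and the degree large. No claim is made about a fixed small degree, about groups of positive dimension, or about specific molecular potentials.

\subsubsection*{Notation and conventions}
Throughout, $V$ is a Euclidean space and $G\subseteq O(V)$ is a finite group. The manifold $M$ is a closed connected $G$-invariant submanifold of the unit sphere of $V$, of dimension $n\ge1$, with the induced metric. We assume that $G$ acts effectively on $M$ and that $M$ contains no pair of antipodal points. Every effective action of a finite group on a closed connected manifold has this form: embed the manifold equivariantly in a representation \cite{Mo57} and apply $x\mapsto(1,x)/\sqrt{1+|x|^2}$.

The degree $d$ tends to infinity through an arbitrary infinite set of integers. We use the rescaled distance and the rescaled charts
\[
\delta(x,y):=\sqrt d\,\dist(x,y),\qquad \varphi_z(\xi):=\exp_z(\xi/\sqrt d),\quad \xi\in T_zM .
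\]
The closed ball of radius $R$ in $T_zM$ is denoted by $B_R$. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $d$ or on points of $M$. We write $a\asymp b$ if $ca\le b\le Ca$. All Gaussian variables are centered.

\section{Generalities on Gaussian fields}

\subsection{The Kac--Rice formula}
The following result can be found in \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW09}.

\begin{proposition}\label{KR}
Let $f$ be a smooth Gaussian field on an open set $U\subseteq\R^m$. Assume that $\nabla f(\xi)$ is nondegenerate for all $\xi\in U$, with density $p_\xi$. Then almost surely all critical points of $f$ are nondegenerate. For each Borel set $A\subseteq U$ and each $u\ge-\infty$, the expected number of critical points in $A$ with $f\le-u$ is
\[
\int_A p_\xi(0)\,\E\left[\,|\det\Hess f(\xi)|\,\mathbf 1_{\{f(\xi)\le-u\}}\;\middle|\;\nabla f(\xi)=0\right]d\xi .
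\]
\end{proposition}

We write $\rho_f(\xi)$ for the integrand when $u=-\infty$. Suppose that $\nabla f(\xi)=X(Z)$ and $\Hess f(\xi)=Y(Z)$, where $Z$ is a Gaussian vector with density $p$ on a Euclidean space, $X$ and $Y$ are linear, and $X$ is onto. Then the coarea formula gives
\begin{equation}\label{coarea}
\rho_f(\xi)=\det(XX^*)^{-1/2}\int_{\ker X}|\det Y(z)|\,p(z)\,dz .
\end{equation}

\begin{lemma}\label{tail}
In the situation of Proposition \ref{KR}, assume that
$\Var(f(\xi)\mid\nabla f(\xi))\le\sigma^2$ for all $\xi\in A$, and let $u\ge\sigma>0$. Then the expected number of critical points in $A$ with $f\le-u$ is at most
\[
C_m\,(u/\sigma)^{m-1}e^{-u^2/2\sigma^2}\int_A\rho_f ,
\]
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Fix $\xi$ and condition on $\nabla f(\xi)=0$. We can write $f(\xi)=\sigma't$ and $\Hess f(\xi)=Y'+tb$. Here $0\le\sigma'\le\sigma$, the matrix $b$ is deterministic, and $t$ is a standard normal variable independent of $Y'$. For fixed $Y'$, the function $q(t)=\det(Y'+tb)$ is a polynomial of degree at most $m$. All norms on such polynomials are equivalent, so
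\[
|q(t)|\le C_m(1+|t|)^m\int|q|\,d\gamma ,
\]
where $\gamma$ is the standard normal law. The event $f(\xi)\le-u$ is contained in $\{t\le-u/\sigma\}$. Integrating over this set, then over $Y'$, and then over $A$ gives the claim.
\end{proof}

The lemma also holds for $m=0$, where every point is critical and $\rho_f=1$. Both statements apply on manifolds, by using charts.

\subsection{Kostlan polynomials}
The \emph{Kostlan polynomial} of degree $d$ on $V$ (see \cite{Ko93}) is
\[
F_d(x)=\sum_{|\alpha|=d}\binom d\alpha^{1/2}a_\alpha x^\alpha ,
\]
where the $a_\alpha$ are independent standard normal variables. Its covariance is $\langle x,y\rangle^d$. On $M$ we have $\langle x,y\rangle=1-|x-y|^2/2$, and there are no antipodal pairs. Hence
\begin{equation}\label{decay}
|\langle x,y\rangle|\le e^{-c\dist(x,y)^2},\qquad |\langle x,y\rangle|^d\le e^{-c\,\delta(x,y)^2}\qquad\text{for all }x,y\in M .
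\end{equation}

\begin{lemma}\label{kernel}
Fix $R$ and $k$, and set $K_{z,z'}(\xi,\eta):=\langle\varphi_z(\xi),\varphi_{z'}(\eta)\rangle^d$ on $B_R\times B_R$.
\begin{itemize}
\item[{\rm(i)}] For large $d$, we have $\|K_{z,z'}\|_{C^k}\le Ce^{-c\,\delta(z,z')^2}$ for all $z,z'\in M$.
\item[{\rm(ii)}] $K_{z,z}(\xi,\eta)\to e^{-|\xi-\eta|^2/2}$ in $C^k$, uniformly in $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\kappa=\langle\varphi_z(\xi),\varphi_{z'}(\eta)\rangle$ and $\delta=\delta(z,z')$. Since $\partial\varphi_z$ is orthogonal to $\varphi_z$, we have $\partial_\xi\kappa=\langle\partial\varphi_z(\xi),\varphi_{z'}(\eta)-\varphi_z(\xi)\rangle=O((1+\delta)/d)$. The same holds for $\partial_\eta\kappa$, and the derivatives of order at least two are $O(1/d)$. Thus the derivatives of $\kappa^d$ of order at most $k$ are bounded by $C(1+\delta)^k|\kappa|^{d-k}$, and (i) follows from \eqref{decay}.

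For $z=z'$, the function $d(1-\kappa)=d\,|\varphi_z(\xi)-\varphi_z(\eta)|^2/2$ converges uniformly to $|\xi-\eta|^2/2$. This gives (ii) for $k=0$. The general case follows from (i) and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Interpolation}
Let $\Pol_r$ be the space of polynomials on $\R^n$ of degree less than $r$ in each variable, with a fixed inner product. Let $a$ be a choice of $r$ nodes in $[-R,R]$, not necessarily distinct, for each of the $n$ variables. We denote by
\[
\Pi_a:C^{nr}([-R,R]^n)\to\Pol_r
\]
the tensor product of the one-variable Hermite interpolation operators with these nodes. It is the identity on $\Pol_r$. In Newton's form its coefficients are divided differences, and these are averages of derivatives by the Hermite--Genocchi formula \cite{dB05}. Hence the operators $\Pi_a$ are uniformly bounded, and $\Pi_a\psi$ is continuous in $a$ for each $\psi$. If the coordinates of a point each occur at least three times among the corresponding nodes, then $\Pi_a\psi$ and $\psi$ have the same $2$-jet at that point.

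\begin{lemma}\label{interpolation}
Let $\Psi_j$ be smooth Gaussian fields near $[-R,R]^n$ whose covariances converge to $e^{-|\xi-\eta|^2/2}$ with all derivatives. Then there is $K\ge1$ such that, for large $j$ and all $a$, the covariance of $\Pi_a\Psi_j$ has its eigenvalues in $[K^{-1},K]$.
\end{lemma}

\begin{proof}
The covariance of $\Pi_a\Psi_j$ converges, uniformly in $a$, to the quadratic form
\[
\lambda\in\Pol_r^*\;\longmapsto\;\sum_\alpha\frac1{\alpha!}\Big(\lambda\,\Pi_a\big(e^{-|\xi|^2/2}\xi^\alpha\big)\Big)^2 .
\]
The functions $e^{-|\xi|^2/2}\xi^\alpha$ span a dense subspace of $C^{nr}([-R,R]^n)$, and $\Pi_a$ is onto. So this form is positive definite. It depends continuously on $a$, which runs through a compact set.
\end{proof}

\section{Finite group actions and invariant polynomials}

\subsection{Isotropy type manifolds}
Let $H$ be a subgroup of $G$. The fixed point set $M^H$ is a closed totally geodesic submanifold, whose components may have different dimensions. The \emph{isotropy type manifold} $M_H:=\{x\in M\mid G_x=H\}$ is open in $M^H$. The \emph{type} of a point $x$ is the pair
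\[
(h,m):=\big(|G_x|,\ \dim T_xM^{G_x}\big),
\]
and $\T$ denotes the finite set of types that occur in $M$.

For $x\in M^H$, the average of the $H$-action on $T_xM$ is the orthogonal projection onto $T_xM^H$; see for instance \cite[Lemma 4]{JR11}. It follows that
\begin{equation}\label{normal}
\sum_{g\in H}g\nu=0\quad\text{and}\quad df_x(\nu)=0\qquad\text{for all }\nu\perp T_xM^H
\end{equation}
and all smooth $G$-invariant functions $f$. In particular, the critical points of $f$ in $M_H$ are the critical points of $f|_{M_H}$ (see \cite{Pa79}).

\begin{lemma}\label{fixed}
Let $L$ be a subgroup of $G$.
\begin{itemize}
\item[{\rm(i)}] If $x\in M$ and $\varepsilon:=\max_{g\in L}\dist(x,gx)$ is small enough, then $M^L$ is not empty and $\dist(x,M^L)\le C\varepsilon$.
\item[{\rm(ii)}] For each component $Q$ of $M^L$ there is $(h,m)\in\T$ with $h\ge|L|$ and $m=\dim Q$.
\end{itemize}
\end{lemma}

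\begin{proof}
The vector $|L|^{-1}\sum_{g\in L}gx\in V$ is fixed by $L$ and lies within $\varepsilon$ of $x$. Its nearest point in $M$ is unique for small $\varepsilon$. That point is therefore fixed by $L$, and it lies within $2\varepsilon$ of $x$ in $V$. This proves (i).

For each $g\in G$, the set of points of $Q$ fixed by $g$ is a closed submanifold of $Q$. So it is either all of $Q$ or nowhere dense. Hence there is $p\in Q$ whose isotropy group $H\supseteq L$ fixes $Q$ pointwise. Then $Q$ is a component of $M^H$, and $p$ has type $(|H|,\dim Q)$.
\end{proof}

Since the action is effective, $(1,n)\in\T$, and all other types have $m\le n-1$.

\subsection{The invariant Kostlan polynomial}
We study the $G$-invariant average
\[
f=f_d:=|G|^{-1/2}\sum_{g\in G}F_d\circ g ,
\]
restricted to $M$. Up to a constant factor, it is the standard Gaussian element of the space of $G$-invariant forms of degree $d$ with the Bombieri inner product. Its covariance is
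\begin{equation}\label{cov}
\E\,f(x)f(y)=\sum_{g\in G}\langle x,gy\rangle^d .
\end{equation}
Lemma \ref{kernel} and the Sobolev inequality give, for fixed $k$ and $R$,
\begin{equation}\label{moments}
\E\,\|f\circ\varphi_z\|^2_{C^k(B_R)}\le C .
\end{equation}

The Kac--Rice density of $f|_{M_H}$ is hard to compute near points with larger isotropy. The next lemma bounds its integral without computing it. The idea of comparing such densities with those of a polynomial interpolant comes from the work of Gass and Stecconi \cite{GS24} and of Ancona and Letendre \cite{AL25} on moments of the number of zeros.

\begin{lemma}\label{local}
For large $d$, the differential of $f|_{M_H}$ is nondegenerate at every point of every $M_H$. Moreover, the expected number of critical points of $f$ in any ball of radius $d^{-1/2}$ is at most $C$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence of centers $z_d$ has a subsequence along which the claims hold in the balls around $z_d$. Pass to a subsequence such that, for each $g\in G$, the numbers $\delta(z_d,gz_d)$ are bounded or tend to infinity. The elements for which they are bounded form a subgroup $L$. By Lemma \ref{fixed}(i) there are $R$ and points $y_d\in M^L$ with $\delta(z_d,y_d)\le R-1$. We have $\delta(y_d,gy_d)\to\infty$ for $g\notin L$.

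Identify $T_{y_d}M$ isometrically with $\R^n$ and write $\varphi=\varphi_{y_d}$. This chart is $L$-equivariant, and $\varphi(B_R)$ contains the ball in question. For large $d$, the isotropy group of $\varphi(\xi)$ is $L_\xi$ for all $\xi\in B_R$. Write $G$ as a disjoint union of cosets $g_iL$ and set
\[
\Psi:=[G:L]^{-1/2}\sum_iF_d\circ g_i\circ\varphi,\qquad\text{so that}\qquad f\circ\varphi=|L|^{-1/2}\sum_{l\in L}\Psi\circ l .
\]
By Lemma \ref{kernel}, the covariance of $\Psi$ converges to $e^{-|\xi-\eta|^2/2}$ with all derivatives on compact sets.

Let $\Pol=\Pol_{3|L|}$. For $\xi\in B_R$, let $\Pi_\xi$ be the interpolation operator whose nodes are the coordinates of the points $l\xi$, $l\in L$, each taken three times. Let $K$ be as in Lemma \ref{interpolation}, and let $Z$ be a Gaussian vector in $\Pol$ with covariance $K\cdot\mathrm{Id}$. The density of $\Pi_\xi\Psi$ is then at most $K^{\dim\Pol}$ times that of $Z$. Set
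\[
P:=|L|^{-1/2}\sum_{l\in L}Z\circ l .
\]
The linear map that sends $Z$ to the $2$-jet of $P$ at $\xi$ sends $\Pi_\xi\Psi$ to the $2$-jet of $f\circ\varphi$ at $\xi$.

Let $H=L_\xi$ and $W=(\R^n)^H$. There is an element of $\Pol$ with any prescribed differential at $\xi$ and with zero differential at the other points of the orbit $L\xi$. So the map $Z\mapsto d(P|_W)_\xi\in W^*$ is onto. This proves the nondegeneracy, both for $P$ and for $f$. By \eqref{coarea},
\[
\rho_{(f\circ\varphi)|_W}(\xi)\le K^{\dim\Pol}\rho_{P|_W}(\xi).
\]
Integrate over $\{\xi\in B_R\mid L_\xi=H\}$. By Proposition \ref{KR}, the integral of $\rho_{P|_W}$ is an expected number of nondegenerate critical points of a polynomial of degree at most $3n|L|$. By B\'ezout's theorem it is at most $(3n|L|)^n$. Summing over the subgroups $H$ of $L$ completes the proof.
\end{proof}

\subsection{Nearly symmetric points}
For $x\in M$, let $L(x)$ be the subgroup generated by all $g\in G$ with $\delta(x,gx)\le\log d$. It contains $G_x$. We call $x$ \emph{nearly symmetric} if $L(x)\ne G_x$. Every element of $L(x)$ moves $x$ by at most $|G|\log d$ in the distance $\delta$. So Lemma \ref{fixed}(i) gives
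\begin{equation}\label{close}
\delta\big(x,M^{L(x)}\big)\le C\log d .
\end{equation}
By \eqref{decay} and \eqref{cov},
\begin{equation}\label{variance}
\Var f(x)\le\sum_{g\in L(x)}\langle x,gx\rangle^d+\epsilon_d\le|L(x)|+\epsilon_d,\qquad\epsilon_d:=|G|\,e^{-c(\log d)^2}.
\end{equation}
At a nearly symmetric point the variance can be arbitrarily close to $|L(x)|$. The condition of being critical, however, lowers it by a definite amount.

\begin{lemma}\label{gap}
There is $c_0\in(0,1)$ such that, for large $d$ and all nearly symmetric points $x$,
\[
\Var\big(f(x)\mid df_x\big)\le|L(x)|-c_0 .
\]
\end{lemma}

\begin{proof}
Let $L=L(x)$, let $y$ be a point of $M^L$ nearest to $x$, and set $t=\delta(x,y)>0$. A constant $t_0\in(0,1]$ will be chosen below. If $t\ge t_0$, then by Lemma \ref{fixed}(i) some $g\in L$ satisfies $\delta(x,gx)\ge t_0/C$. In this case the claim follows from \eqref{decay} and \eqref{variance}.

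Assume that $t<t_0$. Then $x=\varphi_y(t\nu)$ for a unit vector $\nu\perp T_yM^L$. For $r\in[0,1]$ set
\[
\psi(r):=f(\varphi_y(r\nu)),\qquad v(r):=\Var\psi(r).
\]
By \eqref{normal} we have $\psi'(0)=0$, and hence $v'(0)=0$. For $g\notin L$ we have $\delta(y,gy)\ge\log d-2$. So \eqref{cov} and Lemma \ref{kernel} show that
\[
v(r)-\sum_{g\in L}e^{-r^2|\nu-g\nu|^2/2}\longrightarrow0\quad\text{in }C^3([0,1]),
\]
uniformly in $x$. Using \eqref{normal} again, we get
\[
v''(0)=-\sum_{g\in L}|\nu-g\nu|^2+o(1)=-2|L|+o(1).
\]
Since $v'''$ is bounded, we can choose $t_0$, independently of $x$ and $d$, such that $v'(t)\le-t$. Therefore
\[
\Cov(\psi(t),\psi'(t))=v'(t)/2\le-t/2 .
\]
On the other hand $\psi'(t)=\int_0^t\psi''$, so $\Var\psi'(t)\le Ct^2$ by \eqref{moments}. Since $\psi'(t)$ is a linear function of $df_x$, we conclude that
\[
\Var\big(f(x)\mid df_x\big)\le v(t)-\frac{\Cov(\psi(t),\psi'(t))^2}{\Var\psi'(t)}\le|L|+\epsilon_d-\frac1{4C}.\qedhere
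\]
\end{proof}

\section{Critical points on the isotropy type manifolds}

\subsection{The number of critical points below a given level}
In this subsection $u=u_d>0$ is a sequence such that $u^2/\log d\to s\in(0,\infty)$. For $\tau=(h,m)\in\T$, let $N_\tau$ be the number of critical points of type $\tau$ with $f\le-u$, and set
\[
\Lambda_\tau:=d^{m/2}u^{m-1}e^{-u^2/2h},\qquad\Lambda:=\max_{\tau\in\T}\Lambda_\tau .
\]

\begin{proposition}\label{upper}
There is $\beta>0$ such that $\E N_\tau\le C\Lambda_\tau+d^{-\beta}\Lambda$ for all $\tau\in\T$ and all large $d$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{tail} on the manifolds $M_H$. This is allowed by Lemma \ref{local}. By \eqref{normal}, conditioning on the differential of $f|_{M_H}$ is the same as conditioning on $df$.

Consider first the points of type $\tau=(h,m)$ that are not nearly symmetric. They lie on finitely many closed submanifolds of dimension $m$, so they are covered by $Cd^{m/2}$ balls of radius $d^{-1/2}$. By \eqref{variance} we can take $\sigma^2=h+\epsilon_d$. Since $u^2\epsilon_d\to0$, Lemmas \ref{tail} and \ref{local} bound their contribution to $\E N_\tau$ by $C\Lambda_\tau$.

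Next, let $x$ be nearly symmetric and $L=L(x)$. By \eqref{close}, there is a component $Q$ of $M^L$ with $\delta(x,Q)\le C\log d$. There are finitely many pairs $(L,Q)$. Fix one, and let $\tau'=(h',m')$ be the type given by Lemma \ref{fixed}(ii). The corresponding points $x$ are covered by $C(\log d)^nd^{m'/2}$ balls of radius $d^{-1/2}$. By Lemma \ref{gap} we can take $\sigma^2=h'-c_0$. Their contribution is thus at most
\[
C(\log d)^nd^{m'/2}u^{n-1}e^{-u^2/2(h'-c_0)}\le(\log d)^Ce^{-c_0u^2/2|G|^2}\Lambda_{\tau'} .
\]
The claim follows with $\beta=c_0s/(4|G|^2)$.
\end{proof}

The lower bound combines two standard tools: the second moment method on a grid, and the description of a Gaussian field near a high peak by its conditional mean (see \cite{LLR83}, \cite{Pi96}). The invariance of $f$ then forces the peak onto the fixed point set.

\begin{proposition}\label{lower}
Let $\tau\in\T$ and assume that $\Lambda_\tau\to\infty$. For each $\varepsilon>0$ there is $c_\varepsilon>0$ with the following property. For large $d$, with probability at least $1-\varepsilon$, the function $f$ has at least $c_\varepsilon\Lambda_\tau$ local minima of type $\tau$ with $f\le-u$.
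\end{proposition}

\begin{proof}
Write $\tau=(h,m)$. The hypothesis forces $m\ge1$. Choose a point $p$ of type $\tau$ and set $H=G_p$. Let $U$ be a small closed ball around $p$ that is disjoint from $gU$ for all $g\notin H$. All points of $U\cap M^H$ have type $\tau$. Let $Q_0$ be the intersection of $M^H$ with the concentric ball of half the radius. By \eqref{decay} and \eqref{cov},
\begin{equation}\label{covQ}
\E\,f(x)f(y)=h\langle x,y\rangle^d+O(e^{-cd})\qquad\text{for }x\in Q_0,\ y\in U .
\end{equation}
By Lemma \ref{kernel}(i), the same estimate holds for the derivatives in $y$ in the chart $\varphi_x$.

We first describe $f$ near a low point. For $x\in Q_0$, write
\[
f\circ\varphi_x=f(x)\,k_x+R_x\quad\text{on }B_1,\qquad k_x(\xi):=\frac{\E\,f(x)f(\varphi_x(\xi))}{\Var f(x)} .
\]
The field $R_x$ is independent of $f(x)$. By Lemma \ref{kernel}, $k_x\to e^{-|\xi|^2/2}$ in $C^2$, uniformly in $x$, and $\nabla k_x(0)=O(e^{-cd})$. So for large $d$ we have $\Hess k_x\le-\frac12$ on $B_{1/2}$ and $|\nabla k_x(0)|\le1/u$. By \eqref{moments}, $\E\|R_x\|_{C^2}\le C_1$ for a constant $C_1$. Set
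\[
K:=8C_1/\varepsilon,\qquad a:=9(K+1).
\]

Suppose that $f(x)=-w\le-u$ and $\|R_x\|_{C^2}\le K$. For large $d$, we then have
\[
\Hess(f\circ\varphi_x)\ge w/4\ \text{ on }B_{1/2},\qquad|\nabla(f\circ\varphi_x)(0)|\le(K+1)w/u .
\]
Hence $f\circ\varphi_x$ has a unique minimum point $\xi$ on $B_{1/2}$, and $|\xi|\le8(K+1)/u<a/u$. Since $f\circ\varphi_x$ is $H$-invariant, $\xi$ is fixed by $H$. So $\varphi_x(\xi)$ is a local minimum of $f$ of type $\tau$, with value at most $-u$.

Now let $\mathcal X$ be a maximal subset of $Q_0$ whose points are at mutual $\delta$-distance at least $2a/u$. Distinct points of $\mathcal X$ give distinct local minima in the construction above, and $\#\mathcal X\asymp(u\sqrt d/a)^m$. Let $A_x$ be the event $f(x)\le-u$, and let $S=\sum_{x\in\mathcal X}\mathbf 1_{A_x}$. By \eqref{covQ},
\[
\Prob(A_x)\asymp\pi_d:=u^{-1}e^{-u^2/2h},\qquad\E S\asymp a^{-m}\Lambda_\tau\to\infty .
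\]

We estimate the variance of $S$. If $\delta(x,y)\ge\log d$, the correlation of $f(x)$ and $f(y)$ is $O(e^{-c(\log d)^2})$. The derivative of a bivariate normal distribution function with respect to the correlation is its density. Hence $\Cov(\mathbf 1_{A_x},\mathbf 1_{A_y})$ obeys the same bound, and these pairs contribute $o(1)$ in total.

For the other pairs we use \eqref{decay} and \eqref{covQ}, which give
\[
\Var\tfrac12\big(f(x)+f(y)\big)\le h\big(1-c\min(\delta(x,y)^2,1)\big)+O(e^{-cd}).
\]
Since $\frac12(f(x)+f(y))\le-u$ on $A_x\cap A_y$, it follows that
\[
\Prob(A_x\cap A_y)\le C\pi_d\,e^{-cu^2\min(\delta(x,y)^2,1)} .
\]
For $j\ge1$, at most $Cj^m$ points $y\in\mathcal X$ satisfy $\delta(x,y)\le j/u$. So the sum of these probabilities over the points $y$ with $\delta(x,y)<\log d$ is at most
\[
C\pi_d\big(1+(u\log d)^me^{-cu^2}\big)\le C\pi_d .
\]
Thus $\Var S\le C\,\E S+o(1)$. By Chebyshev's inequality, $S\ge\frac34\E S$ with probability tending to one.

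Finally, let $S'$ be the number of $x\in\mathcal X$ for which $A_x$ holds and $\|R_x\|_{C^2}>K$. By independence and Markov's inequality, $\E S'\le(C_1/K)\E S=(\varepsilon/8)\E S$. Hence $S'\le\frac14\E S$ with probability at least $1-\varepsilon/2$. So for large $d$, with probability at least $1-\varepsilon$, we obtain at least $S-S'\ge\frac12\E S$ local minima of the required kind.
\end{proof}

\begin{theorem}\label{count}
Let $N$ be the number of critical points of $f$ with $f\le-u$.
\begin{itemize}
\item[{\rm(i)}] If $\Lambda\to0$, then $\Prob(N=0)\to1$.
\item[{\rm(ii)}] If $\Lambda\to\infty$, then $N/\Lambda$ and $\Lambda/N$ are bounded in probability. Moreover, $N_\tau/N\to0$ in probability for every type $\tau$ with $\Lambda_\tau/\Lambda\to0$.
\end{itemize}
The same statements hold if only local minima are counted.
\end{theorem}

\begin{proof}
Proposition \ref{upper} gives $\E N\le C\Lambda$. It also gives $\E N_\tau=o(\Lambda)$ whenever $\Lambda_\tau/\Lambda\to0$. For the lower bound on $N$, split the degrees into finitely many sets on each of which the maximum $\Lambda$ is attained by a fixed type, and apply Proposition \ref{lower}. The upper bounds hold for all critical points and the lower bound holds for local minima, so both ways of counting are covered.
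\end{proof}

\subsection{The principle of maximum symmetry}
Set
\[
s_*:=\max_{(h,m)\in\T}hm\ \ge\ n .
\]
For $s>0$, let $\tau(s)=(h(s),m(s))$ be the type that maximizes $m-s/h$. If there are several, we take the one with the largest $m$. The maximal value $\Theta(s)$ is positive for $s<s_*$ and negative for $s>s_*$.

\begin{theorem}\label{principle}
Let $0<s<s_*$, and consider the critical points of $f_d$ with $f_d\le-\sqrt{s\log d}$. The following statements hold in probability as $d\to\infty$.
\begin{itemize}
\item[{\rm(i)}] Their number is $d^{\,\Theta(s)/2+o(1)}$.
\item[{\rm(ii)}] The proportion of them that have type $\tau(s)$ tends to one. In particular, the average order of their isotropy groups tends to $h(s)$.
\end{itemize}
The step function $h(s)$ is nondecreasing and equals $1$ for $s<1$, and $m(s)$ is nonincreasing. The same results hold for local minima. They also hold for the critical points, or the local maxima, with $f_d\ge\sqrt{s\log d}$.
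\end{theorem}

\begin{proof}
For $u=\sqrt{s\log d}$ we have
\[
\Lambda_{(h,m)}=d^{(m-s/h)/2}(s\log d)^{(m-1)/2}.
\]
A type is determined by the two numbers $m-s/h$ and $m$. Hence $\Lambda_\tau/\Lambda_{\tau(s)}\to0$ for all $\tau\ne\tau(s)$, and $\Lambda_{\tau(s)}\to\infty$. So (i) and (ii) follow from Theorem \ref{count}.

Let $s<s'$, and write $\tau(s)=(h,m)$ and $\tau(s')=(h',m')$. By definition,
\[
s\Big(\frac1h-\frac1{h'}\Big)\le m-m'\le s'\Big(\frac1h-\frac1{h'}\Big).
\]
This forces $h'\ge h$, and then $m'\le m$. For $s<1$ the maximizing type is $(1,n)$, because all other types have $m\le n-1$. The last assertion holds because $-f_d$ has the same law as $f_d$.
\end{proof}

\begin{remark}
The function $\Theta$ is strictly decreasing. So almost all of the points counted in Theorem \ref{principle} have energy $-\sqrt{(s+o(1))\log d}$, and $h(s)$ is the typical isotropy order \emph{at} this energy. Counting orbits instead of points changes the numbers by bounded factors only, and the conclusions are the same.
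\end{remark}

We turn to the global minimum. Among the types with $hm=s_*$, let $\tau_*=(h_*,m_*)$ be the one with the smallest $h$.

\begin{theorem}\label{ground}
With probability tending to one, every global minimum point of $f_d$ on $M$ has type $\tau_*$, and $\min f_d<0$. The difference
\[
(\min f_d)^2-s_*\log d-(s_*-h_*)\log\log d
\]
is bounded in probability.

In particular, suppose that some nontrivial subgroup $H$ of $G$ has a component $Q$ of $M^H$ with $|H|\dim Q>\dim M$. Then the global minimum has nontrivial isotropy with probability tending to one. If there is no such subgroup, it has trivial isotropy with probability tending to one.
\end{theorem}

\begin{proof}
Let $t_d=o(\log\log d)$ and
\[
u^2=s_*\log d+(s_*-h_*)\log\log d+t_d .
\]
Then $u^2/\log d\to s_*$, and
\[
\Lambda_{(h,m)}\asymp d^{(m-s_*/h)/2}(\log d)^{(m-1)/2-(s_*-h_*)/2h}\,e^{-t_d/2h}.
\]
If $hm<s_*$, the exponent of $d$ is negative. If $hm=s_*$, the exponent of $d$ vanishes and the exponent of $\log d$ is $(h_*/h-1)/2$. This is negative unless $h=h_*$. Hence $\Lambda_\tau\to0$ for $\tau\ne\tau_*$, and $\Lambda_{\tau_*}\asymp e^{-t_d/2h_*}$.

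If $t_d\to+\infty$, Theorem \ref{count}(i) shows that $\min f>-u$ with probability tending to one. If $t_d\to-\infty$, Proposition \ref{lower} shows that $\min f\le-u$ with probability tending to one. In the second case Proposition \ref{upper} gives $\E N_\tau\to0$ for all $\tau\ne\tau_*$, so the global minimum points have type $\tau_*$. The boundedness in probability follows because $t_d$ can tend to $\pm\infty$ arbitrarily slowly.

By Lemma \ref{fixed}(ii), a subgroup $H$ as in the statement exists if and only if $s_*>n$. In that case $h_*>1$. Otherwise $s_*=n$ and $\tau_*=(1,n)$.
\end{proof}

\begin{remark}
The principle thus always holds in its monotone form, but the global minimum need not be symmetric. Consider a reflection acting on the sphere $S^n$, $n\ge2$. The types are $(1,n)$ and $(2,n-1)$. For $n\ge3$ the minimum lies exactly on the mirror with probability tending to one. For $n=2$ the two products $hm$ are equal, and the term in $\log\log d$ puts the minimum off the mirror.
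\end{remark}

\subsection{The case of symmetric polynomials}
We finally apply these results to the symmetric group, for which the problem was raised in \cite{Sc26}. Let $S_N$ permute the coordinates of the unit sphere $S^{N-1}\subseteq\R^N$, and embed this sphere by $x\mapsto(1,x)/\sqrt2$. Then $f_d$ is the symmetrized Kostlan polynomial of degree at most $d$ in $x_1,\dots,x_N$. Set
\[
s_0:=0,\qquad s_j:=\frac{(j+1)!}{j}\quad(j\ge1).
\]
This is the increasing sequence $0,2,3,8,30,\dots$

\begin{theorem}\label{symmetric}
Let $N\ge4$ and $0<s<(N-1)!$, and define $j$ by $s_{j-1}<s\le s_j$. Consider the critical points of $f_d$ on $S^{N-1}$ with $|f_d|\ge\sqrt{s\log d}$. The proportion of them whose isotropy group is conjugate to $S_j$ tends to one in probability. These are the points with $j$ equal coordinates and no other coincidence. With probability tending to one, the global minimum points of $f_d$ have exactly $N-1$ equal coordinates.
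\end{theorem}

\begin{proof}
Consider a point whose coordinates take $k$ distinct values, with multiplicities $\lambda_1,\dots,\lambda_k$. It has type $(\lambda_1!\cdots\lambda_k!,\,k-1)$. We have $a!\,b!<(a+b-1)!$ for $a,b\ge2$. So for fixed $k$ the largest isotropy order is attained only by the multiplicities $(j,1,\dots,1)$, where $j=N-k+1$. Hence only the types $(j!,N-j)$ need to be compared.

For $\theta_j(s):=N-j-s/j!$ we have $\theta_{j+1}(s)-\theta_j(s)=s/s_j-1$. Therefore $\tau(s)=(j!,N-j)$ for $s_{j-1}<s\le s_j$ and $1\le j\le N-1$. For $N\ge4$, the product $j!\,(N-j)$ is strictly increasing for $1\le j\le N-1$, and it vanishes for $j=N$. Thus $s_*=(N-1)!<s_{N-1}$ and $\tau_*=((N-1)!,1)$. The claims now follow from Theorems \ref{principle} and \ref{ground}.
\end{proof}

\end{document}
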